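# Aldous' spectral gap theorem for reflection groups of large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put arbitrary symmetric nonnegative weights on the reflections of an irreducible complex reflection group. We prove that, once the rank exceeds an absolute constant, the spectral gap of the resulting connected Cayley graph is attained in a representation of dimension at most the rank. In every larger irreducible representation, all eigenvalues are at least $2-o(1)$ times the gap, and the constant 2 is optimal. The same argument proves Caputo's spectral gap conjecture for all weighted hypergraphs with bounded edge size and sufficiently many vertices.

## 1. Introduction

Let $W$ be a finite complex reflection group and $T$ its set of reflections. A *weight* is a function $c:T\to[0,\infty)$ with $c(t)=c(t^{-1})$ whose support generates $W$. The Laplacian of the weighted Cayley graph is
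$$\Delta=\sum_{t\in T}c(t)(1-t).$$
Write $\lambda(\rho)$ for its least eigenvalue in a unitary representation $\rho$. The spectral gap, $\operatorname{gap}(\Delta)$, is the minimum of $\lambda(\rho)$ over the nontrivial irreducible $\rho$.

### Previous results

When $c\equiv1$, the element $\Delta$ is central and characters give its spectrum. Foster-Greenwood and Kriloff [FK] use this to prove that the spectrum is integral. For general weights this method is unavailable, and the basic problem is to locate the gap. The following is known.

- For $S_n$ with arbitrary weights, the gap is attained in the standard representation. This was Aldous' conjecture, proved by Caputo, Liggett and Richthammer [CLR].
- For finite Coxeter groups with equal weights on the simple reflections only, it is attained in the reflection representation (Kassabov [K]).
- For type $B_n$ with weights on ordinary transpositions and sign changes, it is attained in a representation of dimension $2n$ (Cesi [C]). There are several extensions to wreath products [Gh, AG, LP, Z]. None allows independent weights on the different reflections exchanging two given coordinates, so none covers type $D_n$.
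- For $S_n$, Alon [A], building on Hermon, Kozma and Salez [HKS], proved $\lambda(\alpha)\ge c_0k\operatorname{gap}(\Delta)$ for partitions with $\alpha_1=n-k\ge n/2$. Here $c_0>0$ is absolute.

Caputo conjectured that Aldous' statement remains true when transpositions are replaced by uniform shuffles of the edges of a weighted hypergraph. This is known for special families of hypergraphs [BC, AKP]. To my knowledge it has been open even for large 3-uniform hypergraphs.

### New results

For a monomial matrix $g\in G(r,1,n)$ write $ge_x=z_x(g)e_{gx}$, where $x\in[n]=\{1,\dots,n\}$. Put $\chi(g)=\prod_xz_x(g)$. For $q\in\mathbb Z_r$, let $V_q$ be the representation on $\mathbb C^n$ given by $g\delta_x=z_x(g)^q\delta_{gx}$.

**Theorem A.** *For every $\varepsilon\in(0,1)$ there is $n_0$ with the following property. Let $W$ be an irreducible complex reflection group of rank at least $n_0$, with any weight. Then every irreducible $\rho$ with $\dim\rho>\operatorname{rank}W$ satisfies*
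$$\lambda(\rho)\ge(2-\varepsilon)\operatorname{gap}(\Delta).$$
*Moreover, writing $W=G(r,p,n)$, the gap is exactly the least positive eigenvalue of the $n\times n$ matrices by which $\Delta$ acts in the representations $\chi^s\otimes V_q$, for $s,q\in\mathbb Z_r$.*

For example, in type $D_n$ give weight $c^\pm_{xy}$ to the reflection in $e_x\pm e_y$. For large $n$, the gap is the smaller of the least positive eigenvalues of the two quadratic forms
$$\sum_{x<y}(c^+_{xy}+c^-_{xy})(f_x-f_y)^2,\qquad \sum_{x<y}\big(c^+_{xy}(f_x+f_y)^2+c^-_{xy}(f_x-f_y)^2\big).$$

**Theorem B.** *For every $m\ge2$ there are $n_0$ and $\eta>0$ with the following property. Let $n\ge n_0$, and let*
$$\Delta=\sum_{B\subseteq[n],\ |B|\le m}w_B\Big(1-\frac1{|B|!}\sum_{\sigma\in\operatorname{Sym}(B)}\sigma\Big),\qquad w_B\ge0.$$
*Then $\lambda(\alpha)\ge(1+\eta)\lambda((n-1,1))$ for every partition $\alpha\ne(n),(n-1,1)$ of $n$. In particular, Caputo's conjecture holds for these hypergraphs.*

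The constant 2 in Theorem A is optimal. For $S_n$ with $c\equiv1$, the gap is $n$ and $\lambda((n-2,2))=2n-2$.

Some restriction on the rank is also necessary. In $W(E_8)$, give weight 1 to the reflections of a subgroup $W(D_8)$ and weight $\delta$ to the others. The gap tends to zero with $\delta$. The nontrivial irreducibles of dimension at most 8 are the sign, the reflection representation and their product. None has a $W(D_8)$-fixed vector, so their eigenvalues stay away from zero.

I have not computed the thresholds $n_0$, and Theorem B does not settle Caputo's conjecture for unrestricted edge sizes.

### Method

The proof uses neither [CLR] nor its octopus inequality. We view an eigenvector as a wave function of $k$ particles on $n$ sites. If the eigenvalue is too small, a resolvent identity forces each particle either to be localized or to stay close to another particle. Closeness is measured by an analogue of effective resistance. A comparison with independent particles excludes both possibilities. That comparison adapts Liggett's inequality for symmetric exclusion [L, Ch. VIII] and the capacity approach to permanents of Gurvits [Gu].

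## 2. The main estimate

Let $G=G(r,1,n)$ and $N=\ker\chi=G(r,r,n)$. Put $\operatorname{supp}g=\{x:ge_x\ne e_x\}$. The reflections of $G$ are of two kinds:

- diagonal matrices $\tau_{i,z}$, with one nontrivial entry $z$ in position $i$;
- *swaps*, which are conjugates of transpositions by diagonal elements of $G$.

Fix $m\ge2$. A *block* is a subgroup $\Gamma\le N$ conjugate, by a diagonal element of $G$, to $\operatorname{Sym}(B)$ for a set $B=B_\Gamma$ with $2\le|B|\le m$. Let $Q_\Gamma=1-|\Gamma|^{-1}\sum_{g\in\Gamma}g$. We study
$$H=\sum_\Gamma w_\Gamma Q_\Gamma+\sum_{i,z}c_{i,z}(1-\tau_{i,z}),\qquad w_\Gamma\ge0,\quad c_{i,z}=c_{i,\bar z}\ge0. \tag{1}$$
We also write $H=\sum_gc_g(1-g)$, where $c_g=c_{g^{-1}}\ge0$ vanishes unless $|\operatorname{supp}g|\le m$. Then $\langle f,Hf\rangle=\frac12\sum_gc_g\|f-gf\|^2$. From now on $\lambda(\rho)$ refers to $H$.

The irreducibles $\rho_\alpha$ of $G$ are indexed by tuples of partitions $(\alpha^{(s)})_{s\in\mathbb Z_r}$ of total size $n$. Define the *depth* of $\rho_\alpha$ to be $n-\max_s\alpha^{(s)}_1$.

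Let $M(q_1,\dots,q_k)\subseteq V_{q_1}\otimes\dots\otimes V_{q_k}$ be the space of functions supported on tuples $(x_1,\dots,x_k)$ with distinct entries. We call $x_a$ the position, and $q_a$ the charge, of particle $a$. The following facts are standard consequences of the construction of the $\rho_\alpha$ and the branching rule [JK, Ch. 4].

**(R1)** The irreducibles of depth 0 are the $\chi^s$. They are the only ones with nonzero $N$-fixed vectors.

**(R2)** An irreducible occurs in some $\chi^s\otimes M(q_1,\dots,q_k)$ if and only if its depth is at most $k$.

**(R3)** If $k=n$ and each charge $s$ occurs $|\alpha^{(s)}|$ times, then $\rho_\alpha$ occurs in $M(q_1,\dots,q_n)$. Permutations of the particles of charge $s$ act on its isotypic component as a multiple of the Specht module of $\alpha^{(s)}$.

Let $\gamma$ be the minimum of $\lambda(\rho)$ over all irreducibles of positive depth.

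**Theorem C.** *There is $\theta=\theta_m\in(0,1]$, with $\theta_2=1$, such that the following holds. For $\varepsilon\in(0,1)$, $n\ge n_0(m,\varepsilon)$, any $r$ and any $H$ as in (1), every irreducible $\rho$ of depth at least 2 satisfies*
$$\lambda(\rho)\ge(1+\theta-\varepsilon)\gamma.$$

*Proof of Theorem A from Theorem C.* By the Shephard–Todd classification, $W=G(r,p,n)$ when the rank exceeds 8. Thus $N\le W\le G$, and $\Delta$ has the form (1) with $m=2$. By (R1), $\gamma\ge\operatorname{gap}(\Delta)>0$.

Each irreducible $\rho$ of $W$ lies in the restriction of an irreducible $\tilde\rho$ of $G$. If $\tilde\rho$ has depth at least 2, then $\lambda(\rho)\ge\lambda(\tilde\rho)\ge(2-\varepsilon)\operatorname{gap}(\Delta)$. Otherwise $\tilde\rho$ is a constituent of some $\chi^s\otimes V_q$. Its dimension is then at most $n$, and at most $n-1$ if $r=1$. Both assertions follow. ∎

*Proof of Theorem B from Theorem C.* If the hypergraph of positive-weight edges is disconnected, then $\lambda((n-1,1))=0$. Otherwise $\gamma>0$. Apply Theorem C with $r=1$ and $\varepsilon=\eta=\theta/2$. It forces $\gamma=\lambda((n-1,1))$ and gives the inequality. ∎

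The rest of the paper proves Theorem C. Constants $C$ depend only on $m$ unless stated otherwise.

## 3. Comparison with independent particles

Let $J_B$ be the orthogonal projection on $\mathbb C^n$ that averages the coordinates in $B$ and fixes the others. Put $J=J_{[n]}$. On $V_0$, the operator $H$ is the graph Laplacian
$$L=\sum_\Gamma w_\Gamma(1-J_{B_\Gamma}),\qquad \langle f,Lf\rangle=\sum_{x<y}\omega_{xy}|f(x)-f(y)|^2,\qquad \omega_{xy}=\sum_{\Gamma:\,x,y\in B_\Gamma}\frac{w_\Gamma}{|B_\Gamma|}.$$
The element $e^{-tH}$ is a symmetric probability measure on $G$. Let $P_t$ be the Markov kernel it induces on subsets of $[n]$. For $\varphi:[n]\to[0,\infty)$ write $\varphi^S=\prod_{x\in S}\varphi(x)$. A superscript $(a)$ on a matrix means that it acts in the $a$-th tensor factor.

**Lemma 1.** *There is $\theta=\theta_m\in(0,1]$, with $\theta_2=1$, such that for every $H$ and $t\ge0$ there is a random doubly stochastic matrix $X_t$ with these properties.*

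*(a) $\|X_tf\|\le e^{-\theta\gamma t}\|f\|$ whenever $Jf=0$.*

*(b) $\sum_{S'\supseteq R}P_t(S,S')\le\mathbb E\,(X_t1_S)^R$ for all sets $R,S$.*

*(c) $P_t(S,S')\le C_k\,\mathbb E\operatorname{per}X_t[S,S']$ when $|S|=|S'|=k$. Here $\operatorname{per}$ is the permanent and $C_k$ depends only on $k$.*

*(d) $\mathbb E\,X_t^{\otimes k}=e^{-tK}$, where*
$$K=\theta\sum_{a=1}^kL^{(a)}+(1-\theta)\sum_\Gamma w_\Gamma\big(1-J_{B_\Gamma}^{\otimes k}\big).$$

*Proof.* Say that a nonnegative matrix $X$ *controls* a Markov kernel $P$ on subsets if
$$\sum_{S'}P(S,S')\varphi^{S'}\le(X\varphi)^S\qquad\text{for all $S$ and all $\varphi\ge0$}.$$
This relation is preserved by products and limits.

A transposition performed with probability $p$ is controlled by its own expected permutation matrix. Indeed, $uv\le((1-p)u+pv)(pu+(1-p)v)$. Put $H_0=\sum_{x<y}\omega_{xy}(1-(xy))$. By the Lie product formula, $e^{-tL}$ controls the kernel of $e^{-tH_0}$.

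If $m=2$, the image of $H$ in $\mathbb R[S_n]$ is $H_0$. We take $\theta=1$ and $X_t=e^{-tL}$.

Suppose $m>2$. For $2\le|B|=b\le m$, let $U_B$ be the uniform measure on $\operatorname{Sym}(B)$, and put
$$T_B=1-\frac1b\sum_{\{x,y\}\subseteq B}(1-(xy)),\qquad \nu_B=\frac{U_B-\theta T_B}{1-\theta}.$$
Both $U_B$ and $T_B$ have total mass 1 and act on $V_0$ as $J_B$. For small $\theta$, depending only on $m$, the element $\nu_B$ is a probability measure.

We claim that, for small $\theta$, the matrix $J_B$ controls $\nu_B$. It suffices to take $S\subseteq B$. Equality holds if $|S|\le1$, so let $|S|\ge2$. By homogeneity we may assume $\varphi=1+u$ on $B$, with $\sum_Bu=0$ and hence $|u|\le b$. By Maclaurin's inequality, the $U_B$-average of $\varphi^{\sigma S}$ is at most its value for $|S|=2$, namely
$$1-\frac{\|u\|^2}{b(b-1)}.$$
The signed $T_B$-average is a polynomial in $u$ with constant term 1 and zero linear part. It is therefore at least $1-C\|u\|^2$. So the $\nu_B$-average is at most 1 for small $\theta$, proving the claim.

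The image of $H$ in $\mathbb R[S_n]$ is $\theta H_0+(1-\theta)\sum_\Gamma w_\Gamma(1-\nu_{B_\Gamma})$. Give the blocks independent Poisson clocks of rates $(1-\theta)w_\Gamma$. Conditional on the clocks, the transition kernel $P$ up to time $t$ is a product of factors $e^{-s\theta H_0}$ and $\nu_B$. Let $X_t$ be the corresponding product of factors $e^{-s\theta L}$ and $J_B$.

For every $m$, then, $X_t$ controls a kernel $P$ with $\mathbb EP=P_t$. Properties (a) and (d) follow from the construction. For (b), note that $gS\supseteq R$ is equivalent to $g^{-1}R\subseteq S$. Now use the symmetry of $e^{-tH}$ and take $\varphi=1_S$.

For (c), let $Y$ be any strictly positive matrix that is entrywise at least $X_t[S,S']$. By Sinkhorn's scaling theorem [S], there is $\varphi>0$ on $S'$ such that the matrix $Y_{xy}\varphi(y)/(Y\varphi)(x)$ is doubly stochastic. The permanent of a $k\times k$ doubly stochastic matrix is at least some $C_k^{-1}>0$, by Birkhoff's theorem and compactness. Extending $\varphi$ by zero, we get
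$$P(S,S')\le\frac{(Y\varphi)^S}{\varphi^{S'}}\le C_k\operatorname{per}Y.$$
Let $Y$ decrease to $X_t[S,S']$ and take expectations. ∎

## 4. A counterexample has depth $o(n)$

Take $\theta$ from Lemma 1, and suppose Theorem C fails for some $\varepsilon$. Then there is a sequence of counterexamples with $n\to\infty$, in which $r$ and all weights may vary. All limits below refer to this sequence or a subsequence.

Necessarily $\gamma>0$, and we scale so that $\gamma=1$. We have an irreducible $\rho=\rho_\alpha$ of depth $k\ge2$ and a unit vector $\psi$ in it with
$$H\psi=\mu\psi,\qquad \mu\le1+\theta-\varepsilon\le2-\varepsilon.$$
In every unitary representation, $H\ge1$ on the orthogonal complement of the $N$-fixed vectors. In particular,
$$\|f-Jf\|^2\le\langle f,Lf\rangle. \tag{2}$$

For $x\ne y$, choose a swap $t_{xy}=t_{yx}$ exchanging $x$ and $y$ that minimizes
$$d(x,y)=\|\psi-t_{xy}\psi\|,$$
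and put $d(x,x)=0$. This is a pseudometric. Indeed, for distinct $x,y,z$, the swaps $t_{xy},t_{yz}$ generate a copy of $S_3$. The inequality
$$\|v-(13)v\|\le\|v-(12)v\|+\|v-(23)v\|$$
holds in the permutation and sign representations of $S_3$. By Minkowski's inequality it holds in all unitary representations.

Since $d(x,y)\le2\|Q_\Gamma\psi\|$ for $x,y\in B_\Gamma$, we have
$$\sum_{x<y}\omega_{xy}d(x,y)^2\le C. \tag{3}$$

Whenever $\rho$ is realized in a particle module $\chi^s\otimes M(q_1,q_2,\dots)$, define the energy of particle $a$ by
$$\mathcal E_a=\sum_gc_g\big\|1_{\{x_a\in\operatorname{supp}g\}}(\psi-g\psi)\big\|^2.$$
At most $m$ particles lie in $\operatorname{supp}g$, so
$$\sum_a\mathcal E_a\le2m\mu\le C. \tag{4}$$

**Lemma 2.** $k=o(n)$.

*Proof.* We first show that
$$\sum_{x,y}d(x,y)^2=o(n^2). \tag{5}$$
Let $\delta=n^{-1/4}$, and let $\beta$ be the largest cardinality of an open $d$-ball of radius $\delta$. The function $f_x=(\delta-d(x,\cdot))_+$ is supported on at most $\beta$ points. Hence $\|f_x-Jf_x\|^2\ge(1-\beta/n)\delta^2$.

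For fixed $y,z$, the difference $|f_x(y)-f_x(z)|$ is at most $d(y,z)$, and it is nonzero for at most $2\beta$ values of $x$. Summing (2) over $x$ and using (3) gives $n\delta^2(1-\beta/n)\le C\beta$. Thus $\beta\to\infty$.

Let $x_0$ be the centre of a largest ball, and let $f=d(x_0,\cdot)$. By (2) and (3), $\|f-Jf\|^2\le C$. Since $f<\delta$ at $\beta$ points, the mean of $f$ is at most $\delta+\sqrt{C/\beta}=o(1)$. So $\|f\|^2=o(n)$, and the triangle inequality gives (5).

Now realize $\rho$ in $M(q_1,\dots,q_n)$ as in (R3). For particles $a\ne b$ put
$$D_{ab}=\sum_{x\ne y}\big\|1_{\{x_a=x,\ x_b=y\}}(\psi-t_{xy}\psi)\big\|^2.$$
By (5), $\sum_{a\ne b}D_{ab}=o(n^2)$. Fix $a,b$, and let $u_{xy}$ be the function of the other coordinates obtained from $\psi$ by setting $x_a=x$, $x_b=y$. Then
$$D_{ab}=\sum_{x\ne y}\|u_{xy}-\zeta_{xy}u_{yx}\|^2,$$
where $|\zeta_{xy}|=1$, and $\zeta_{xy}=1$ if $q_a=q_b$.

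Suppose $j=q_a-q_b\ne0$. Taking inner products linear in the first variable, define
$$F(u,v)=\frac{\langle u,v\rangle}{(\|u\|^2+\|v\|^2)^{1/2}},\qquad F(0,0)=0,\qquad \Phi(x,y)=F(u_{xy},u_{yx}).$$
The function $F$ is Lipschitz with an absolute constant. The nonlinear map $\psi\mapsto\Phi\in M(j,-j)$ is $G$-equivariant. Also $(g\Phi)(x,y)=\Phi(x,y)$ when $x,y\notin\operatorname{supp}g$. Together these facts give $\langle\Phi,H\Phi\rangle\le C(\mathcal E_a+\mathcal E_b)$.

For $n\ge3$, no nonzero vector of $M(j,-j)$ is fixed by all diagonal elements of $N$. Hence $\|\Phi\|^2\le C(\mathcal E_a+\mathcal E_b)$. For $|\zeta|=1$ we have
$$\|u-\zeta v\|^2\ge\|u\|^2+\|v\|^2-2|\langle u,v\rangle|\ge\tfrac12(\|u\|^2+\|v\|^2)-2|F(u,v)|^2.$$
Therefore $D_{ab}\ge1-C(\mathcal E_a+\mathcal E_b)$. By (4), only $o(n^2)$ pairs of particles have different charges. So one charge $s$ is carried by $n_s=n-o(n)$ particles.

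For two particles of charge $s$, we have $D_{ab}=\|\psi-(ab)\psi\|^2$, where $(ab)$ exchanges the particles. By (R3), the sum of these transpositions acts by the sum of the contents of $\alpha^{(s)}$. That sum is at most $n_s(\alpha^{(s)}_1-1)/2$. Consequently
$$n_s\big(n_s-\alpha^{(s)}_1\big)\le\sum_{a<b}D_{ab}=o(n^2),$$
and $\alpha^{(s)}_1=n-o(n)$. ∎

## 5. Removing one particle

From now on, realize $\rho$ in $\chi^s\otimes M(q_1,\dots,q_k)$, where $k$ is its depth. Write $\Pr_\psi$ and $\mathrm E_\psi$ for probability and expectation under $|\psi|^2$. Put $f_a(x)=\Pr_\psi(x_a=x)^{1/2}$. Since $f_a(g^{-1}x)=\|1_{\{x_a=x\}}g\psi\|$, the triangle inequality gives
$$\langle f_a,Lf_a\rangle\le\mathcal E_a. \tag{6}$$

Put
$$v_i(j)=\sum_zc_{i,z}(1-z^j)=\tfrac12\sum_zc_{i,z}|1-z^j|^2.$$
The diagonal terms of $H$ at site $i$ act as multiplication by $v_i(s+q_a)$ if particle $a$ is there, and by $v_i(s)$ if $i$ is vacant. For large $n$,
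$$\#\{i:v_i(s)>\delta\}\le C/\delta\qquad(0<\delta<1). \tag{7}$$
To see this, let $h=(\sum_af_a^2)^{1/2}$, so that $h(i)^2$ is the probability that $i$ is occupied. By (4) and (6), $\langle h,Lh\rangle\le C$. The mean of $h$ is at most $\sqrt{k/n}=o(1)$. By (2), at most $C$ sites have $h(i)^2>1/2$. Now (7) follows from $\sum_iv_i(s)(1-h(i)^2)\le\mu$.

Fix a particle $a$. Put $V=V_{q_a}$ and $U=\chi^s\otimes M((q_b)_{b\ne a})$, and write
$$\psi=\sum_x\delta_x\otimes\psi_x\in V\otimes U.$$
Let $e_N=|N|^{-1}\sum_{g\in N}g$, a central idempotent. Let $A$ and $A'$ be the operators $H+e_N$ on $V$ and $U$ respectively. Both are at least 1.

The maps $e_N\otimes1$ and $1\otimes e_N$ are $G$-equivariant. By (R1) and (R2), their images have constituents of depth at most $k-1$ and at most 1, respectively. Since $k\ge2$,
$$(e_N\otimes1)\psi=(1\otimes e_N)\psi=0. \tag{8}$$

Define
$$\ell^a_\Gamma=w_\Gamma\operatorname{tr}_V(Q_\Gamma A^{-1}).$$
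For an ordinary edge this is conductance times effective resistance. We have
$$0\le\ell_\Gamma^a\le mw_\Gamma,\qquad w_\Gamma Q_\Gamma\le\ell^a_\Gamma A\ \text{ on }V. \tag{9}$$
For any $S\subseteq[n]$, the operator $\sum_{B_\Gamma\subseteq S}w_\Gamma Q_\Gamma$ on $V$ is at most $A$ and has rank at most $|S|$. So $\sum_{B_\Gamma\subseteq S}\ell^a_\Gamma\le|S|$. By the max-flow min-cut theorem, there are numbers $\ell^a_{\Gamma,x}\ge0$, for $x\in B_\Gamma$, with
$$\sum_{x\in B_\Gamma}\ell^a_{\Gamma,x}=\ell^a_\Gamma,\qquad \sum_{\Gamma:\,x\in B_\Gamma}\ell^a_{\Gamma,x}\le1. \tag{10}$$
Finally, put
$$p^a_\Gamma=\Pr\nolimits_\psi(x_a\in B_\Gamma\text{ and }x_b\in B_\Gamma\text{ for some }b\ne a),\qquad \Pi_a=\sum_\Gamma\ell^a_\Gamma p^a_\Gamma.$$

**Lemma 3.** *If $a=a(n)$ is chosen so that $\Pi_a\to0$, then $\|f_a\|_1=o(\sqrt n)$.*

*Proof.* Let $D=A\otimes1+1\otimes A'$, so $D\ge2$. By (8) and the eigenvalue equation,
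$$D\psi=\mu\psi+Y+\sum_iY_i,\qquad Y=\sum_\Gamma w_\Gamma Z_\Gamma\psi,\qquad Y_i=b_i\,\delta_i\otimes\psi_i, \tag{11}$$
where
$$Z_\Gamma=Q_\Gamma\otimes1+1\otimes Q_\Gamma-Q_\Gamma|_{V\otimes U},$$
$$b_i=v_i(q_a)+v_i(s)-v_i(s+q_a)=\sum_zc_{i,z}(1-z^{q_a})(1-z^s).$$
By Cauchy–Schwarz, $|b_i|^2\le4v_i(q_a)v_i(s)$.

On $V\otimes U$ define the norm $[\varphi]=n^{-1/2}\sum_x\|\varphi_x\|$, which is at most $\|\varphi\|$. We must show that $[\psi]\to0$. We first estimate $D^{-1}$ applied to each error term in (11).

*Block terms.* The self-adjoint operator $Z_\Gamma$ has norm at most 2. It kills any tensor in which one factor is $\Gamma$-fixed. Hence $Z_\Gamma=(Q_\Gamma\otimes Q_\Gamma)Z_\Gamma(Q_\Gamma\otimes Q_\Gamma)$. Also $Q_\Gamma$ kills every configuration with no particle in $B_\Gamma$, so $\|(Q_\Gamma\otimes Q_\Gamma)\psi\|^2\le p^a_\Gamma$. For any $\varphi$, (9) now gives
$$
\begin{aligned}
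|\langle\varphi,Y\rangle|
&\le2\sum_\Gamma(\ell^a_\Gamma p^a_\Gamma)^{1/2}\langle\varphi,(A\otimes w_\Gamma Q_\Gamma)\varphi\rangle^{1/2}\\
&\le2\,\Pi_a^{1/2}\langle\varphi,(A\otimes A')\varphi\rangle^{1/2}
\le\Pi_a^{1/2}\|D\varphi\|.
\end{aligned}
$$
The last step uses $D^2\ge4A\otimes A'$. Thus $\|D^{-1}Y\|\le\Pi_a^{1/2}$.

*Small diagonal terms.* Fix $\delta\in(0,1)$, and let $Y'$ be the sum of those $Y_i$ with $v_i(s)\le\delta$. Since $A\ge\operatorname{diag}(v_i(q_a))$,
$$|\langle\varphi,Y'\rangle|\le2\sqrt\delta\,\langle\varphi,(A\otimes1)\varphi\rangle^{1/2}\le2\sqrt\delta\,\|D\varphi\|.$$
Thus $\|D^{-1}Y'\|\le2\sqrt\delta$.

*Remaining diagonal terms.* We show that $[D^{-1}Y_i]\le C/\sqrt n$ for every $i$. We may assume $b_i\ne0$. Then $v_i(s)>0$ and $q_a\ne0$, so $e_N=0$ on $V$.

The matrix $A$ has diagonal entries $L_{xx}+v_x(q_a)$, and $|A_{xy}|\le\omega_{xy}$ for $x\ne y$. Put $v=v_i(q_a)$, and let $E_{ii}$ be the matrix unit. Expanding $e^{t(c-A)}$ in a power series, with $c$ large, gives the entrywise diamagnetic inequality
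$$|e^{-tA}|\le e^{-t(L+vE_{ii})}\le e^{-tL}. \tag{12}$$
Let $\sigma(t)=\|e^{-tA}\delta_i\|_1\le1$ and $R=(1+L)^{-1}$. The matrix $R$ is doubly stochastic, so the rank-one resolvent formula gives
$$\int_0^\infty e^{-t}\sigma(t)^2\,dt\le\langle\mathbf1,(1+L+vE_{ii})^{-1}\delta_i\rangle=\frac1{1+vR_{ii}}.$$

The vector $\psi_i$ is supported on configurations in which $i$ is vacant, and $A'\ge v_i(s)1_{\{i\text{ vacant}\}}$. Hence $|\langle\psi_i,\xi\rangle|^2\le f_a(i)^2\langle\xi,A'\xi\rangle/v_i(s)$ for all $\xi\in U$. It follows that
$$\int_0^\infty e^t\|e^{-tA'}\psi_i\|^2\,dt=\langle\psi_i,(2A'-1)^{-1}\psi_i\rangle\le\langle\psi_i,A'^{-1}\psi_i\rangle\le\frac{f_a(i)^2}{v_i(s)}.$$
Now use $D^{-1}=\int_0^\infty e^{-tA}\otimes e^{-tA'}\,dt$ and Cauchy–Schwarz:
$$n\,[D^{-1}Y_i]^2\le\frac{4vf_a(i)^2}{1+vR_{ii}}\le\frac{4f_a(i)^2}{R_{ii}}\le4\langle f_a,(1+L)f_a\rangle\le C.$$

*Conclusion.* Put $\xi=D^{-1}(Y+\sum_iY_i)$. By (7) and the three estimates,
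$$[\xi]\le\Pi_a^{1/2}+2\sqrt\delta+\frac C{\delta\sqrt n}.$$
As $\delta$ is arbitrary, $[\xi]\to0$.

The $\ell^1$ operator norm of $e^{-tA}$ is at most 2. For $q_a\ne0$ this follows from (12), and for $q_a=0$ from $e^{-tA}=e^{-tL}-(1-e^{-t})J$. Since $\|e^{-tA'}\|\le e^{-t}$, we obtain $[D^{-1}\varphi]\le2[\varphi]$ for all $\varphi$.

Iterate the identity $\psi=\mu D^{-1}\psi+\xi$. For every fixed $j$,
$$[\psi]\le\|(\mu D^{-1})^j\psi\|+\sum_{l<j}4^l[\xi]\le(1-\varepsilon/2)^j+o(1).$$
Therefore $[\psi]\to0$. ∎

We record one more inequality. Let $\mathcal S=\{x_1,\dots,x_k\}$ be the occupied set, and put $u(S)=\Pr_\psi(\mathcal S=S)^{1/2}$. Since $\psi=e^{\mu t}e^{-tH}\psi$ and $e^{-tH}$ is a probability measure, the triangle inequality gives
$$u\le e^{\mu t}P_tu. \tag{13}$$

## 6. The depth is bounded

Suppose that $k\to\infty$ along a subsequence. We shall find a particle for which both $\Pi_a$ and $\mathcal E_a$ tend to zero.

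**Step 1: a partner for each site.** There is a map $\pi:[n]\to[n]$, without fixed points and at most two-to-one, such that
$$\sum_xd(x,\pi x)^2\le C. \tag{14}$$
To construct it, let $y(x)\ne x$ be a $d$-nearest point to $x$. By (2), $\sum_{y\ne x}\omega_{xy}=L_{xx}\ge1/2$. So (3) gives $\sum_xd(x,y(x))^2\le C$. On each fibre of $y(\cdot)$ with at least two points, let $\pi$ be a cyclic permutation. On singleton fibres put $\pi x=y(x)$. The triangle inequality gives (14).

Define $\mathcal O(S)=\#\{x\in S:\pi x\in S\}$.

**Step 2: reduction to partners.** We claim that
$$\sum_a\Pi_a\le C\big(1+\mathrm E_\psi\mathcal O(\mathcal S)\big). \tag{15}$$
For $x\ne y$, put $h_a(x,y)=\Pr_\psi(x_a=x,\ y\in\mathcal S)^{1/2}$. For every $g\in G$,
$$|h_a(gx,gy)-h_a(x,y)|\le\|1_{\{x_a=gx\}}(\psi-g\psi)\|.$$

Fix a block $\Gamma$, with $B=B_\Gamma$, and a point $x\in B$. Any ordered pair of distinct points of $B$ can be moved to $(\pi x,x)$ as follows. If $\pi x\in B$, use one element of $\Gamma$. Otherwise choose $y\in B\setminus\{x\}$. Move the pair to $(x,y)$ using $\Gamma$, then to $(\pi x,y)$ using $t_{x,\pi x}$, and then to $(\pi x,x)$ using $\Gamma$.

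Since $p^a_\Gamma$ is at most the sum of $h_a^2$ over these pairs,
$$p^a_\Gamma\le C\Big(h_a(\pi x,x)^2+\|1_{\{x_a=\pi x\}}(\psi-t_{x,\pi x}\psi)\|^2+\sum_{g\in\Gamma}\|1_{\{x_a\in B\cup\pi B\}}(\psi-g\psi)\|^2\Big).$$
Multiply by $\ell^a_{\Gamma,x}$ and sum over $x$, $\Gamma$ and $a$. By (10), the first two terms contribute at most $C\,\mathrm E_\psi\mathcal O(\mathcal S)$ and $C\sum_xd(x,\pi x)^2$. At most $2m$ particles lie in $B\cup\pi B$. So by (9), the third contributes at most $C\sum_\Gamma w_\Gamma\|Q_\Gamma\psi\|^2\le C$. With (14), this proves (15).

**Step 3: few partners are occupied.** Fix an integer $j\ge2/\theta$ and a time $t$. For a $k$-set $S$, let $f=X_t1_S$. By Lemma 1(a),
$$\sum_xf(x)f(\pi x)\le2\|f\|^2\le2k\big(k/n+e^{-2\theta t}\big).$$
Expand $\mathcal O^j$ as a sum over $j$-tuples of pairs $\{x,\pi x\}$. Each such pair meets boundedly many others, and $\mathcal O\le k$. Thus the tuples containing two intersecting pairs contribute at most $Ck^{j-1}$. Applying Lemma 1(b) to the remaining tuples gives
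$$(P_t\mathcal O^j)(S)\le(2k)^j\big(k/n+e^{-2\theta t}\big)^j+Ck^{j-1}.$$

By (13) and Jensen's inequality, $u^2\le e^{2\mu t}P_t(u^2)$. As $P_t$ is symmetric,
$$\mathrm E_\psi\mathcal O(\mathcal S)^j\le e^{2\mu t}\max_{|S|=k}(P_t\mathcal O^j)(S).$$
Using $k\to\infty$ and Lemma 2, we get
$$\limsup\ \mathrm E_\psi(\mathcal O(\mathcal S)/k)^j\le2^je^{2(\mu-j\theta)t}.$$
Since $\mu<2\le j\theta$, letting $t\to\infty$ shows that $\mathrm E_\psi\mathcal O(\mathcal S)=o(k)$.

By (4) and (15), $\sum_a(\Pi_a+\mathcal E_a)=o(k)$. Choose $a=a(n)$ with $\Pi_a+\mathcal E_a\to0$. Lemma 3 gives
$$\|f_a-Jf_a\|^2=1-\|f_a\|_1^2/n\to1.$$
But (2) and (6) bound the left side by $\mathcal E_a\to0$. This contradiction shows that $k$ is bounded.

## 7. End of the proof

Pass to a subsequence on which $k\ge2$ is constant. Constants may now depend on $k$. For $f\in\mathbb C^n$ write $\|f\|_*^2=\langle f,(1+L)f\rangle$.

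Call a sequence of symmetric functions $\kappa:[n]^2\to[0,\infty)$ *sparse* if, uniformly in $f$,
$$\max_y\sum_x\kappa(x,y)|f(x)|^2\le C\|f\|_*^2,\qquad \sum_{x,y}\kappa(x,y)|f(x)|^2\le o(n)\|f\|_*^2. \tag{16}$$

**Lemma 4.** *If $\kappa$ is sparse and $a\ne b$, then $\mathrm E_\psi\kappa(x_a,x_b)\to0$.*

*Proof.* Define $\tilde u$ on $[n]^k$ to be $u(\{x_1,\dots,x_k\})$ on tuples with distinct entries, and zero elsewhere. Then $\|\tilde u\|^2=k!$. Fix $t\ge1$ and put $F=e^{-tK}\tilde u$. By (13) and Lemma 1(c),(d), we have the pointwise bound
$$|\psi|\le C_ke^{\mu t}F.$$

The projections $J^{(a)}$ and $J^{(b)}$ commute with $K$. Since $J_B^{\otimes k}\le J_B^{(a)}$,
$$K\ge L^{(a)}+\theta L^{(b)},$$
and the same holds with $a,b$ exchanged. In particular, $K\ge1+\theta$ on the range of $(1-J^{(a)})(1-J^{(b)})$. Write $F=F_1+F_2+F_3$, where
$$F_1=J^{(a)}F,\qquad F_2=(1-J^{(a)})J^{(b)}F,\qquad F_3=(1-J^{(a)})(1-J^{(b)})F.$$
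The function $(1+h)e^{-2th}$ decreases for $h\ge0$. So the spectral theorem gives
$$\langle F_i,(1+K)F_i\rangle\le C\quad(i=1,2),\qquad \langle F_3,(1+K)F_3\rangle\le Ce^{-2(1+\theta)t}.$$

The function $F_1$ does not depend on $x_a$. Applying the second inequality of (16) in the variable $x_b$ therefore gives
$$\sum_{[n]^k}\kappa(x_a,x_b)|F_1|^2\le\frac{o(n)}n\langle F_1,(1+L^{(b)})F_1\rangle=o(1).$$
The same argument applies to $F_2$, which does not depend on $x_b$. The first inequality of (16) gives
$$\sum_{[n]^k}\kappa(x_a,x_b)|F_3|^2\le C\langle F_3,(1+L^{(a)})F_3\rangle\le Ce^{-2(1+\theta)t}.$$
Hence
$$\limsup\ \mathrm E_\psi\kappa(x_a,x_b)\le Ce^{2(\mu-1-\theta)t}\le Ce^{-2\varepsilon t}.$$
The constant does not depend on $t$. Let $t\to\infty$. ∎

We apply Lemma 4 twice. First fix $a$ and take
$$\kappa(x,y)=\sum_{\Gamma:\,x,y\in B_\Gamma}\ell^a_\Gamma.$$
For every $x\in B$ we have $\max_B|f|^2\le2|f(x)|^2+4\|f-J_Bf\|^2$. So (9) and (10) give
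$$\sum_{x,y}\kappa(x,y)|f(x)|^2\le m^2\sum_\Gamma\ell^a_\Gamma\max_{B_\Gamma}|f|^2\le m^2\big(2\|f\|^2+4m\langle f,Lf\rangle\big).$$
This implies both inequalities in (16). Therefore $\Pi_a\le\sum_{b\ne a}\mathrm E_\psi\kappa(x_a,x_b)\to0$. By Lemma 3, $\eta_a:=\|f_a\|_1/\sqrt n\to0$ for every particle $a$.

Next let $I_a=\{x:f_a(x)>\sqrt{\eta_a/n}\}$. Then
$$|I_a|\le\eta_a^{1/2}n,\qquad \Pr\nolimits_\psi(x_a\notin I_a)\le\eta_a^{3/2}.$$
Since $k\ge2$, we may put $I=I_1\cup I_2$. We have $|I|=o(n)$ and $\Pr_\psi(x_1,x_2\in I)\to1$. On the other hand, $\kappa=1_{I\times I}$ is sparse, so Lemma 4 gives $\Pr_\psi(x_1,x_2\in I)\to0$.

This contradiction proves Theorem C, and with it Theorems A and B. ∎
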